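\documentclass[3p,times]{elsarticle}
\usepackage{amssymb}
\usepackage[fleqn]{amsmath}
\allowdisplaybreaks
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Ord}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\tS}{\tilde{S}}
\newcommand{\cusp}{\Gamma_{\mathrm{c}}}

\begin{document}
\begin{frontmatter}

\title{Small-$p_T$ and large-$x$ resummation of the Higgs spectrum at N$^3$LL
without a profile function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Transverse momentum resummation and threshold resummation at fixed $p_T$ have so far been
combined at NNLL accuracy, by interpolating between two formulae with a profile function. We
show that the interpolation can be avoided. In the gluon channel, the threshold logarithms at
fixed $p_T$, including those due to the recoiling jet and to large-angle soft gluons, are all
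contained in the light-cone singularity of the fully differential soft function. We derive the
factorization of this singularity and verify it at three loops in every colour structure. The
outcome is one Fourier--Mellin expression for the Higgs spectrum which is N$^3$LL accurate at
small $p_T$, at large $x$, and in the simultaneous limit for any value of $Np_T/Q$. Its integral
over $p_T$ reproduces the N$^3$LL threshold resummation of the total cross section.
\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:introduction}

The transverse momentum spectrum of the Higgs boson is one of the main precision observables
at the LHC. Its perturbative expansion has large logarithms both at small $p_T$ and near
partonic threshold. Each limit is well understood on its own. The ingredients for N$^3$LL
resummation are available at small $p_T$~\cite{CSS,Billis}, at threshold for fixed
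$p_T$~\cite{dFKV,BS,BBLM,LS,FRR}, and at threshold for the total cross section~\cite{CCDFG}.

Less is known about their combination. Joint resummation was introduced at
NLL~\cite{LSV} and later extended to higher orders~\cite{MT,LWZ,LNZ,Kang}. It covers
transverse momenta up to the order of the radiated energy, but it does not resum the
logarithms that appear at threshold for fixed $p_T$. Muselli, Forte and Ridolfi~\cite{MFR}
added these logarithms by means of a profile function, and Rabemananjara~\cite{R1,R2} developed
the phenomenology of that formalism at NNLL. To our knowledge it is the only one that
reproduces all three resummations listed above. As we shall see, it is not accurate in the
region where the two limits meet.

In this article we remove the profile function, cover the intermediate region, and raise the
accuracy to N$^3$LL. Our main result is \Eq{eq:main}. It rests on a factorization of the fully
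differential soft function~\cite{LMP,LNZ,LZ} at small invariant mass. The mechanism behind this
factorization, a soft jet created by the soft-gluon current, was found in studies of jet
observables by Larkoski, Moult and Neill~\cite{LMN} and by Pietrulewicz, Tackmann and
Waalewijn~\cite{PTW}. What we add is its application to this soft function, its three-loop test,
and the resummation that follows from it.

We work in the heavy-top effective theory. For a Higgs boson of mass $M$ we define
$\xi_p=p_T^2/M^2$, $m_T^2=M^2+p_T^2$, $Q=m_T+p_T$, $z=M^2/Q^2$ and $x=Q^2/\hat s$. In terms of
Mellin moments with respect to $x$, the spectrum reads~\cite{MFR}
\begin{align}
\frac{\dd\sigma}{\dd\xi_p}(N,\xi_p)=\frac{\sigma_0}{\xi_p}\sum_{i,j}\mathcal{L}_{ij}(N+1)\,
\Sigma_{ij}(N,\xi_p),
\end{align}
where $\mathcal{L}_{ij}$ are the luminosities and $\sigma_0\,\delta(1-M^2/\hat s)$ is the Born
cross section. With $\bar N=Ne^{\gamma_E}$, we shall need
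\begin{align}
\nu=\frac{Q}{\bar N},\qquad \omega=\frac{2Np_T}{Q}=N(1-z),\qquad
\ell=\ln\frac{p_T}{\nu}=\ln\frac{e^{\gamma_E}\omega}{2}.
\end{align}
We write $a=\alpha_s/4\pi$, with $\dd a/\dd\ln\mu^2=-\beta_0a^2-\beta_1a^3-\dots$ Anomalous
dimensions are expanded as $\gamma=\sum_n\gamma_na^{n+1}$, and the gluon cusp anomalous dimension
$\cusp$ has $\Gamma_0=4C_A$. The dependence on $\mu=\mu_R=\mu_F$ is mostly left implicit.

All statements hold order by order in $\alpha_s$, and power corrections are quoted up to
logarithms. By N$^3$LL we mean that the terms missing from the exponent have at most $n-3$ large
logarithms, of whatever kind, at order $a^n$. As usual, the counting is done in impact parameter
space when $\omega\to0$. Otherwise it is done relative to the leading-order spectrum.

Sections~\ref{sec:threshold} and~\ref{sec:tipt} describe the two resummations and relate them.
The combined expression is stated and derived in Section~\ref{sec:combined}. Explicit
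coefficients and the three-loop test are given in Section~\ref{sec:results}, and we conclude in
Section~\ref{sec:conclusions}.

\section{Threshold resummation}
\label{sec:threshold}

We first put the known threshold formula in the form that we need. Let $k$ be the total
radiated momentum. For $k^2\to0$ at fixed Higgs rapidity $y$, the cross section for $ij\to Hc$
is a hard function times~\cite{BS,BBLM,LS}
\begin{align}
\int\dd\kappa\,J_c(k^2-2E_J\kappa)\,S_{ij}(\kappa).
\label{eq:JS}
\end{align}
Here $J_c$ is the inclusive jet function of the recoiling parton, which has energy $E_J$ and
light-like direction $n_J$. The function $S_{ij}$ is the distribution of $\kappa=n_J\cdot k_s$,
where $k_s$ is the momentum radiated by three Wilson lines along the beams and $n_J$.

In the partonic centre-of-mass frame, $k^2=\hat s+M^2-2\sqrt{\hat s}\,m_T\cosh y$. Expanding
around $x=1$ and $y=0$ gives
\begin{align}
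1-x\simeq\frac{k^2}{Qp_T}+\frac{m_T}{p_T}\,y^2 .
\end{align}
At large $N$ the rapidity integral is therefore Gaussian. It sets $E_J=p_T$ and makes the jet
orthogonal to the beams. The $k^2$ integral is a Laplace transform, so that
\begin{align}
&\Sigma_{ij}=\sqrt{\frac{2\pi}{\omega}}\;\cH_{ij}(\xi_p)\,\tilde\jmath_c(\nu p_T)\,
\tilde s_{ij}(\nu)\left[1+\Ord(1/N)\right],
\label{eq:thr}\\
&\tilde\jmath_c=\int\dd m^2\,e^{-Nm^2/(Qp_T)}J_c(m^2),\qquad
\tilde s_{ij}=\int\dd\kappa\,e^{-2N\kappa/Q}S_{ij}(\kappa).
\label{eq:laplace}
\end{align}
All $N$-independent factors have been absorbed in $\cH_{ij}$, which is known to two
loops~\cite{BBLM}. For instance, the leading-order $gg$ spectrum in $x$ space is
$4C_Aa\,(M^8+\hat s^4+\hat t^4+\hat u^4)/[\hat s^4\sqrt{(1-x)(1-z^2x)}]$, whence
\begin{align}
\cH_{gg}=4C_Aa\,r_0\,[1+\Ord(a)],\qquad r_0=\frac{1+z^4+(1-z)^4/8}{\sqrt{2(1+z)}}.
\end{align}
Notice that $\tilde\jmath_c$ and $\tilde s_{ij}$ depend on the kinematics only through $\nu$ and
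$p_T$, for every value of $\xi_p$.

When $\xi_p\to0$ the recoiling parton becomes soft. The quark channels are then suppressed,
$\cH_{qg},\cH_{q\bar q}=\Ord(\sqrt{\xi_p})$. The $gg\to Hg$ amplitude factorizes into the
$gg\to H$ amplitude and the soft-gluon current, which equals its tree-level value times a scalar
$C_s$~\cite{CG,current}. Let $\cH(Q)=1+\Ord(a)$ be the $gg\to H$ hard function for a Higgs boson
of mass $Q$, and let $h(p_T)=4C_Aa\,|C_s|^2$, with poles subtracted in the
$\overline{\text{MS}}$ scheme. The ratio
\begin{align}
R(\xi_p)=\frac{\cH_{gg}(\xi_p)}{\cH(Q)\,h(p_T)}=r_0\left[1+a\,r_1(\xi_p)+a^2r_2(\xi_p)+\dots\right]
\label{eq:R}
\end{align}
is then independent of $N$ and obeys $R=1+\Ord(\sqrt{\xi_p})$.

\section{Threshold-improved $p_T$ resummation}
\label{sec:tipt}

\subsection{Description}
\label{subsec:description}

If $N\to\infty$ and $\xi_p\to0$, all the radiation is soft. Up to corrections of order $k^0/M$,
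the cross section is then the product of $\cH$ and the distribution $S(k)$ of the momentum
radiated by two incoming adjoint Wilson lines~\cite[Eqs.~(4),(5)]{LWZ}. By boost invariance,
$\dd^4k\,S(k)=\dd k^2\,\dd k_T^2\,\dd y_k\,\rho(k^2,k_T^2)$ after azimuthal integration. We define
\begin{align}
\tS(u)=\int\dd^4k\,S(k)\,e^{-2Nk^0/Q+i\vec b\cdot\vec k_T},\qquad
u=-\frac{b^2Q^2}{4N^2},\qquad L=-\ln(1-u),
\end{align}
and we denote the transformation back to $p_T$ space by
\begin{align}
\cF[f]=p_T^2\int_0^\infty\dd b\,\frac b2\,J_0(bp_T)\,f(u).
\end{align}
The variable $\chi$ of Refs.~\cite{MFR,R2} corresponds to $\bar N^2(1-u)$.

The expansion of the Mellin weight must not displace the endpoint $k^0=p_T$. From
$\sqrt{\hat s}=k^0+(m_T^2+k_z^2)^{1/2}$ and $k_z^2\le(k^0-p_T)(k^0+p_T)$ we obtain
$-\ln x=2(k^0-p_T)/Q\times[1+\Ord(k^0/M)]$. The error is relative, so
$x^N\simeq e^{\omega}e^{-2Nk^0/Q}$ however large $\omega$ is, and
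\begin{align}
\Sigma_{gg}=\cH(Q)\,e^{\omega}\,\cF[\tS]\left[1+\Ord(\sqrt{\xi_p}+1/N)\right].
\label{eq:soft}
\end{align}

We use three known properties of $\tS$. First, its anomalous dimension does not depend on $b$,
and $\ln\tS$ is known to three loops in terms of harmonic polylogarithms of $u$~\cite{LZ}.
Second, $\sigma_0\,C(N,Q)$, with
\begin{align}
C(N,Q)=\cH(Q)\,\tS(0),
\end{align}
is the large-$N$ total cross section for mass $Q$, whose N$^3$LL resummation is
known~\cite{CCDFG}. Third, let $\tS_\perp$ be the limit of $\tS$ for $u\to-\infty$, and let
$W_{ij}(N,b)$ be the $b$-space cross section of standard $p_T$ resummation~\cite{CSS} for mass
$Q$, in units of $\sigma_0$. Then $\cH\tS_\perp$ is the large-$N$ limit of
$W_{gg}$~\cite[Eqs.~(14),(15)]{LWZ}:
\begin{align}
W_{ij}(N,b)=\cH(Q)\,\tS_\perp\,\cB_{ij}(N,\mu_b),\qquad
\cB_{ij}=\delta_{ig}\delta_{jg}+\Ord(1/N).
\label{eq:B}
\end{align}
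The first equality defines $\cB_{ij}$. It consists of the usual coefficient functions and parton
evolution at the scale $\mu_b=2e^{-\gamma_E}/b$, including spin correlations, divided by their
large-$N$ limit in the $gg$ channel. At each order it is a polynomial in $\ln\mu_b$.

The $b$ dependence of $\tS$ is described by the $\mu$-independent kernel
\begin{align}
D(u)=u\,\partial_u\ln\tS=\sum_{n\ge1}a_\chi^n\,D_n(u),\qquad a_\chi=a\!\left(\frac{\nu^2}{1-u}\right).
\label{eq:D}
\end{align}
Here $D_1=4C_AL$, and $D_2$ and $D_3$ follow by differentiating the results of Ref.~\cite{LZ} and
re-expanding the coupling. The rapidity evolution equation~\cite[Eq.~(4)]{LZ} states that
$\partial\ln\tS_\perp/\partial\ln\nu^2=\int_{\mu^2}^{\mu_b^2}\dd\ln\bar\mu^2\,\cusp+\gamma^r(a(\mu_b^2))$.
Differentiating it with respect to $\ln b^2$, we find that for $u\to-\infty$
\begin{align}
D=A(a_\chi)\,L-B(a_\chi)+\Ord(1/u),\qquad A=\cusp+\frac{\dd\gamma^r}{\dd\ln\mu^2},
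\label{eq:AB}
\end{align}
where $B$ is a series with numerical coefficients. The coefficient of $a^4$ in $A$ is
$A_4=\Gamma_3-2\beta_1\gamma^r_1-3\beta_0\gamma^r_2$, and it is known~\cite{LZ,HKM}.

At first order, the $b$-dependent part of $\tS$ is $4C_Aa\,\mathrm{Li}_2(u)$. \Eq{eq:soft} then
gives $\Sigma_{gg}=8C_Aa\,e^\omega K_0(\omega)$, with the Bessel function familiar from
Ref.~\cite{LSV}. The expressions printed in Ref.~\cite{R2} have instead, in place of
$\mathrm{Li}_2(u)$,
\begin{align}
\mathrm{Li}_2\!\left(\frac1{1-u}\right)-\frac{L^2}{2}
=\mathrm{Li}_2(u)+\zeta_2+\ln(1-u)\ln\frac{u}{u-1}.
\end{align}
The last term vanishes for $u\to0$ and $u\to-\infty$, but not in between. The profile function
used there does not repair this. It gives the threshold formula a weight smaller than
$N^3\xi_p^2\simeq\omega^4/(16N)$, which tends to zero whenever $\omega\ll N^{1/4}$. Before
matching to fixed order, that combination therefore misses the leading-order spectrum at
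$\omega\sim1$. It also switches off threshold resummation in the range $1\ll\omega\ll N^{1/4}$,
to which we now turn.

\subsection{Large-$N$ behaviour at small $p_T$}
\label{subsec:lightcone}

We show that, for $\omega\to\infty$,
\begin{align}
\cF[\tS]=2K_0(\omega)\,h(p_T)\,\tilde\jmath_g(\nu p_T)\,\tilde s_{gg}(\nu)
\left[1+\Ord(1/\omega)\right],
\label{eq:fact}
\end{align}
where $\tilde\jmath_g$ and $\tilde s_{gg}$ are the same functions as in \Eq{eq:thr}.

Integrating over $y_k$ gives the exact relation
\begin{align}
\cF[\tS]=2p_T^2\int\dd k^2\,\rho(k^2,p_T^2)\,K_0\!\left(\omega\sqrt{1+k^2/p_T^2}\right).
\label{eq:rho}
\end{align}
At large $\omega$ only $k^2\sim p_T^2/\omega$ contributes. The Bessel function then equals
$K_0(\omega)\,e^{-Nk^2/(Qp_T)}$ up to relative corrections of order $1/\omega$. We thus need $\rho$
for $k^2\ll k_T^2$.

Choose the frame $k_z=0$ and let $n_J=(1,\vec k_T/k_T,0)$, so that $n_J\cdot k\simeq k^2/2k_T$.
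Every emitted parton gives a non-negative contribution to $n_J\cdot k$. It must therefore be
collinear to $n_J$, or have an energy at most of order $k^2/k_T$. Other momenta of order $k_T$ can
only be virtual. These are the regions that lead to \Eq{eq:JS}, and they factorize by the same
three steps~\cite{BS,LMN,PTW}.

First, integrating out the virtual momenta matches the pair of Wilson lines onto operators that
contain gauge-invariant collinear fields. Quark fields come in pairs, and each additional field
costs a power of $\sqrt{k^2}/k_T$. The leading operator thus has a single gluon field. Its
coefficient is the subtracted one-gluon matrix element of the two Wilson lines, which is by
definition the soft-gluon current. Squaring it and including the phase space gives $h(k_T)/k_T^2$.

Second, the gluons of energy $k^2/k_T$ couple to the collinear field through an adjoint Wilson
line along $n_J$. The sum over collinear states then gives $J_g$. The remaining states are radiated
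by three Wilson lines with the same directions and colours as in Section~\ref{sec:threshold}, so
they give $S_{gg}$.

Third, the momentum $k_s$ of these states is negligible in $k_T$ and $y_k$, while it adds
$2k_T\,n_J\cdot k_s$ to the squared mass of the collinear system. Altogether,
\begin{align}
\rho(k^2,k_T^2)=\frac{h(k_T)}{k_T^2}\int\dd\kappa\,J_g(k^2-2k_T\kappa)\,S_{gg}(\kappa)
\left[1+\Ord(k^2/k_T^2)\right].
\end{align}
Inserting this in \Eq{eq:rho} produces the Laplace transforms of \Eq{eq:laplace}, which
establishes \Eq{eq:fact}.

Since $2e^\omega K_0(\omega)\to\sqrt{2\pi/\omega}$, \Eq{eq:fact} has the following consequence.
\emph{The right-hand side of \Eq{eq:soft}, multiplied by $R(\xi_p)$, has the correct large-$N$
limit, \Eq{eq:thr}, at every $\xi_p$.} The two expressions obey the same large-$N$ evolution in
$\mu$, so $R$ is $\mu$-independent.

We now resum the logarithms of $\omega$. For $0<u\le1$, $\tS(u)$ is the integral of $\cF[\tS]$
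with weight $I_0(\omega\sqrt u)\,\dd\omega^2/\omega^2$. By \Eq{eq:fact} this converges at large
$\omega$ even for $u=1$, because $I_0K_0\sim1/2\omega$. We may thus define the $\mu$-independent
function $F=h\,\tilde\jmath_g\,\tilde s_{gg}/\tS(1)$. Its factors obey
\begin{align}
\frac{\dd\ln\tilde\jmath_g}{\dd\ln\mu^2}=-\cusp\ln\frac{\nu p_T}{\mu^2}-\gamma^J,\qquad
\frac{\dd\ln|C_s|^2}{\dd\ln\mu^2}=\frac{\cusp}{2}\ln\frac{p_T^2}{\mu^2}+\gamma^h .
\label{eq:rge}
\end{align}
The second equation is the difference between those for $\cH_{gg}/a$ and $\cH$. Hence both
$\gamma^J$ and $\gamma^h$ are known to three loops, where $\gamma^h$ includes the colour-tripole
term~\cite{LS}. Evolving to $\mu=\nu$ we get
\begin{align}
F(\ell)=4C_A\,a(\nu^2)\exp\bigg\{&c^h\big(a(p_T^2)\big)+c^J\big(a(\nu p_T)\big)+c^s\big(a(\nu^2)\big)
\nonumber\\
&+\int_{\nu^2}^{\nu p_T}\frac{\dd\mu^2}{\mu^2}\Big[\cusp\ln\frac{\nu p_T}{\mu^2}+\gamma^J\Big]
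-\int_{\nu^2}^{p_T^2}\frac{\dd\mu^2}{\mu^2}\Big[\frac{\cusp}{2}\ln\frac{p_T^2}{\mu^2}+\gamma^h\Big]\bigg\},
\label{eq:F}
\end{align}
regarded as a function of $\ell$ at fixed $\nu$. The series $c^X(a)=c^X_1a+c^X_2a^2+\dots$ are the
values of $\ln|C_s|^2$, $\ln\tilde\jmath_g$ and $\ln[\tilde s_{gg}/\tS(1)]$ at $\mu^2=p_T^2$,
$\nu p_T$ and $\nu^2$ respectively. At N$^3$LL they are needed to two loops, and $\cusp$ and the
beta function to four.

It remains to locate these logarithms in $b$ space. Consider functions $f(u)$ that are real for
$u<1$, analytic in the plane cut along $[1,\infty)$, smooth on both sides of the cut for $u>1$, and
bounded by a power of $\ln|u|$ at infinity. We call $f$ \emph{admissible} if, near $u=1$,
\begin{align}
f(u)=f(1)+\sum_{m\ge1}(1-u)^m\,p_m(L),
\end{align}
with polynomials $p_m$ of bounded degree. Sums and products of admissible functions are
admissible. A once-subtracted dispersion relation, together with
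$\cF[1/(t-u)]=\omega^2K_0(\omega\sqrt t)/2$, gives for $p_T>0$
\begin{align}
\cF[f]=\frac{\omega^2}{2\pi}\int_1^\infty\dd t\;\mathrm{Im}f(t+i0)\,K_0(\omega\sqrt t).
\label{eq:disp}
\end{align}
Up to logarithms, $\mathrm{Im}f$ is bounded by a multiple of $(t-1)/t$. Hence, for some $n$ and
all $\omega>0$,
\begin{align}
|\cF[f]|\le\text{const}\times K_0(\omega)\,(1+|\ln\omega|)^n .
\label{eq:bound}
\end{align}
At large $\omega$ we may replace $K_0(\omega\sqrt t)$ by $K_0(\omega)e^{-\omega(t-1)/2}$. A term
$(1-u)^{1+\eta}$ has imaginary part $(t-1)^{1+\eta}\sin\pi\eta$, so it contributes
$2K_0(\omega)\,\eta(1+\eta)(\omega/2)^{-\eta}/\Gamma(1-\eta)$. Acting on the same term,
$(1-u)\partial_u^2$ gives $\eta(1+\eta)e^{-\eta L}$. We expand both results in $\eta$. If $g(L)$ is
the polynomial to which $(1-u)\partial_u^2f$ reduces as $u\to1$, then
\begin{align}
\cF[f]=2K_0(\omega)\left[\cT g(\ell)+\Ord(1/\omega)\right],\qquad
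\cT=\frac{e^{-\gamma_E\partial_\ell}}{\Gamma(1+\partial_\ell)} .
\label{eq:transfer}
\end{align}

The three-loop $\tS$ of Ref.~\cite{LZ} is admissible. For it, $g=\tS(1)\,G$, where $G(L)$ is the
limiting form of $(1-u)\partial_uD$. Comparison with \Eq{eq:fact} yields
\begin{align}
G=\cT^{-1}F .
\label{eq:GF}
\end{align}
The threshold logarithms at fixed $p_T$ thus sit at $u=1$, that is at $\chi=0$. This is the point
where the Wilson lines of the amplitude and of its conjugate are light-like separated.

\section{Combined resummed expression}
\label{sec:combined}

We start from the known part of the kernel in \Eq{eq:D},
\begin{align}
D^{\mathrm f}(u)=\sum_{n=1}^3a_\chi^nD_n(u)+A_4\,a_\chi^4\,L ,
\end{align}
and let $G^{\mathrm f}(L)$ be the limiting form of $(1-u)\partial_uD^{\mathrm f}$ as $u\to1$. The
resummed singularity is supplied by defining
\begin{align}
D^{\text{res}}(u)=D^{\mathrm f}(u)+\int_1^{L/u}\dd\lambda\left[\cT^{-1}F(\lambda)-G^{\mathrm f}(\lambda)\right],
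\qquad E(u)=\int_0^u\frac{\dd v}{v}\,D^{\text{res}}(v),
\label{eq:Dres}
\end{align}
with $F$ taken from \Eq{eq:F} at N$^3$LL. Our combined expression is
\begin{align}
\Sigma_{ij}^{\text{res}}(N,\xi_p)=e^{\omega}\left\{R(\xi_p)\,C(N,Q)\,
\cF\!\left[e^{E(u)}\,\cB_{ij}(N,\mu_B)\right]+2K_0(\omega)\,X_{ij}\right\},
\qquad \mu_B^2=\nu^2e^{-(1-u)L/u}.
\label{eq:main}
\end{align}
Here $X_{ij}=\cH_{ij}\,\tilde\jmath_c\,\tilde s_{ij}$ in the (anti)quark--gluon and $q\bar q$
channels, and $X_{ij}=0$ otherwise. The ratio $R$ is truncated at two loops, while $C$, $\cB_{ij}$
and $X_{ij}$ are evaluated with their standard N$^3$LL evolution.

Up to power corrections, \Eq{eq:main} has the following properties.
\begin{itemize}
\item[(i)] It is N$^3$LL accurate for $\xi_p\to0$ at fixed $N$, in all channels.
\item[(ii)] It is N$^3$LL accurate for $N\to\infty$ at fixed $\xi_p$, in all the channels of
\Eq{eq:thr}.
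\item[(iii)] It is N$^3$LL accurate when $N\to\infty$ and $\xi_p\to0$ together, whatever the
behaviour of $\omega$. Only the $gg$ channel contributes in this limit.
\item[(iv)] Its integral over $p_T$ gives the N$^3$LL threshold-resummed total cross section.
\end{itemize}
For bounded $\xi_p$, cases (i)--(iii) exhaust the ways in which $\ln N$ or $\ln(1/\xi_p)$ can grow.

The proof uses four facts about \Eq{eq:Dres} and $\mu_B$.

\emph{Finite $u$.} By \Eq{eq:GF}, the integrand in \Eq{eq:Dres} starts at order $a^4(\nu^2)$.
Moreover $D^{\text{res}}(0)=0$, because $L/u\to1$ as $u\to0$. Therefore
\begin{align}
E(u)=\ln\big[\tS(u)/\tS(0)\big]+\Ord\big(a^4(\nu^2)\big),
\label{eq:E3}
\end{align}
where the coefficients of the remainder depend on $u$ only.

\emph{The limit $u\to-\infty$.} Here $L/u\to0$, so the integral in \Eq{eq:Dres} tends to a
constant of order $a^4(\nu^2)$. By \Eq{eq:AB}, the other terms in $D-D^{\text{res}}$ are
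$a_\chi^n$ with $n\ge4$, $a_\chi^nL$ with $n\ge5$, and terms of order $a^4/u$. Integration over
$\dd v/v$ adds at most one logarithm. Re-expanding the couplings adds at most one logarithm per
power of $a$. The error in $E$ thus has at most $n-3$ logarithms at order $a^n$, which means that
\begin{align}
C\,e^{E}\to\cH\,\tS_\perp\quad\text{at N$^3$LL}.
\label{eq:Einf}
\end{align}

\emph{The limit $u\to1$.} At each order, $D^{\text{res}}$ is built from harmonic polylogarithms
and $L/u$, and it is only logarithmically singular at $u=1$. Hence $E$ and $e^E$ are admissible.
Since $L/u=L+\Ord(1-u)$, the term $G^{\mathrm f}$ cancels in $(1-u)\partial_uD^{\text{res}}$, which
reduces to $\cT^{-1}F(L)$. We apply \Eq{eq:transfer}, and then \Eq{eq:E3} at $u=1$. For
$\omega\to\infty$ this gives
\begin{align}
C\,\cF[e^E]\to2K_0(\omega)\,C\,e^{E(1)}F(\ell)
=2K_0(\omega)\,\cH\,h\,\tilde\jmath_g\,\tilde s_{gg}\quad\text{at N$^3$LL}.
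\label{eq:E1}
\end{align}

\emph{The collinear factor.} The function $\ln\mu_B$ is admissible, and therefore so is
$e^E\cB_{ij}(N,\mu_B)$. Eqs.~(\ref{eq:B}) and~(\ref{eq:bound}) imply that, uniformly in $\omega$,
\begin{align}
\cF[e^E\cB_{ij}]=\delta_{ig}\delta_{jg}\,\cF[e^E]+K_0(\omega)\,\Ord(1/N).
\label{eq:Bsmall}
\end{align}
This is the reason for our choice of $\mu_B$. The scale $Q^2/\chi$ would produce terms $L/N$, whose
transform is of order $K_0(\omega)\,\omega/N$ and is not suppressed at fixed $\xi_p$.

We can now prove (i). In this limit $e^\omega R\to1$, $Q\to M$ and $X_{ij}\to0$, up to
$\Ord(\sqrt{\xi_p})$. By \Eq{eq:disp}, terms of order $1/u$ contribute only $\Ord(\omega^2)$. We
may therefore set $\mu_B=\mu_b$ and use \Eq{eq:Einf}. By \Eq{eq:B}, what is left is
$\cF[W_{ij}]$, which is standard $p_T$ resummation.

For (ii) we have $\omega=N(1-z)\to\infty$. In the $gg$ channel, Eqs.~(\ref{eq:Bsmall}),
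(\ref{eq:E1}) and~(\ref{eq:R}) give \Eq{eq:thr}. In the other channels the first term of
\Eq{eq:main} is suppressed by \Eq{eq:Bsmall}, and the second gives \Eq{eq:thr}.

For (iii) we again have $R\to1$ and $X_{ij}\to0$. By \Eq{eq:Bsmall}, the combined expression
reduces to $e^\omega C\,\cF[e^E]$, which must be compared with \Eq{eq:soft}. Passing to a
subsequence, we may assume that $\omega$ has a limit in $[0,\infty]$. If $\omega\to0$, the two
agree by \Eq{eq:Einf}. If $\omega\to\infty$, they agree by Eqs.~(\ref{eq:E1}) and~(\ref{eq:fact}).
Otherwise, \Eq{eq:E3} shows that their ratio is $1+\Ord(a^3(\nu^2))$ with finite coefficients, which
is beyond N$^3$LL.

For (iv), the moments of the total cross section are
$\sigma_0\int(\dd\xi_p/\xi_p)\,z^N\Sigma_{ij}$~\cite[Eq.~(2.20)]{MFR}, where the Fourier transform is
understood as a distribution at $p_T=0$. By \Eq{eq:bound} and
$z^N=\exp(-2N\,\mathrm{arcsinh}\sqrt{\xi_p})$, only $\sqrt{\xi_p}\lesssim\ln N/N$ matters. In this
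range we replace $z^Ne^\omega R$ by $1$, $Q$ by $M$ and $X_{ij}$ by $0$. This changes
$z^N\Sigma_{ij}$ by $\Ord(\sqrt{\xi_p})$, and hence the integral by $\Ord(1/N)$. What remains is the
integral of a Fourier transform, which equals the transformed function at $b=0$. Since $E(0)=0$,
the result is $\sigma_0\,C(N,M)\,\delta_{ig}\delta_{jg}+\Ord(1/N)$. This completes the proof.

The auxiliary functions $L/u$ and $\mu_B$ are not unique. However, the proof uses only their
limits and their analytic structure. Any other choice with the same properties changes the result
by N$^4$LL terms or power corrections in each of the regions above.

\section{Analytic results}
\label{sec:results}

In this section we give the coefficients that enter \Eq{eq:F}, and we test \Eq{eq:GF}. The two
sides of that equation are determined by separate calculations in the literature.

\subsection{Resummation coefficients}

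We renormalize the coupling in the soft-gluon current of Refs.~\cite{CG,current} and subtract the
poles. With $L_s=\ln(p_T^2/\mu^2)+i\pi$ and
$\Gamma_1=(\frac{268}{9}-8\zeta_2)C_A^2-\frac{40}{9}C_An_f$, this gives
\begin{align}
\ln C_s={}&-\frac{aC_A}{2}\left(L_s^2+\zeta_2\right)
+a^2\Big\{\frac{\beta_0C_A}{6}L_s^3-\frac{\Gamma_1}{8}L_s^2
+\Big[\big(\tfrac{193}{27}-\zeta_3\big)C_A^2-\tfrac{19}{27}C_An_f\Big]L_s\nonumber\\
&+\big(-\tfrac{571}{81}-\tfrac{67}{36}\zeta_2+\tfrac{187}{18}\zeta_3+3\zeta_4\big)C_A^2
+\big(\tfrac{65}{162}+\tfrac{5}{18}\zeta_2-\tfrac{17}{9}\zeta_3\big)C_An_f\Big\},
\end{align}
from which $c^h$ and $\gamma^h$ follow. We take the two-loop jet function from Ref.~\cite{BB}. The
two-loop soft function of Ref.~\cite{BBM} coincides, to that order, with
$\tilde s_{gg}=\tS(1)^{1/2}$. At one loop we have $\gamma_0^J=-\beta_0$, $\gamma_0^h=0$ and
\begin{align}
c_1^J=\big(\tfrac{67}{9}-4\zeta_2\big)C_A-\tfrac{10}{9}n_f,\qquad
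c_1^h=5\zeta_2C_A,\qquad c_1^s=-3\zeta_2C_A .
\end{align}
The two-loop coefficients are listed in Table~\ref{tab:coeff}.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c|c|c|c}
 & $C_A^2$ & $C_An_f$ & $n_f^2$ & $C_Fn_f$\\\hline
$\gamma_1^J$ & $-\frac{1096}{27}+\frac{22}{3}\zeta_2+16\zeta_3$ & $\frac{184}{27}-\frac43\zeta_2$ & $0$ & $2$\\
$\gamma_1^h$ & $-\frac{386}{27}+\frac{11}{3}\zeta_2+2\zeta_3$ & $\frac{38}{27}-\frac23\zeta_2$ & $0$ & $0$\\
$c_2^J$ & $\frac{2621}{27}-\frac{152}{3}\zeta_2-\frac{88}{3}\zeta_3+\frac{45}{2}\zeta_4$
 & $-\frac{1610}{81}+\frac{94}{9}\zeta_2-\frac83\zeta_3$ & $\frac{50}{81}-\frac49\zeta_2$ & $8\zeta_3-\frac{55}{6}$\\
$c_2^h$ & $-\frac{1142}{81}+\frac{737}{18}\zeta_2+\frac{187}{9}\zeta_3-24\zeta_4$
 & $\frac{65}{81}-\frac{55}{9}\zeta_2-\frac{34}{9}\zeta_3$ & $0$ & $0$\\
$c_2^s$ & $-\frac{1214}{81}-\frac{335}{18}\zeta_2+\frac{11}{9}\zeta_3+42\zeta_4$
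 & $\frac{164}{81}+\frac{25}{9}\zeta_2-\frac29\zeta_3$ & $0$ & $0$\\\hline
$d_2$ & $-\frac{1061}{27}-22\zeta_2+12\zeta_3$ & $\frac{352}{27}+4\zeta_2$ & $-\frac{20}{27}$ & $2$\\
$c_2$ & $\frac{5507}{81}-\frac{85}{3}\zeta_2-\frac{22}{3}\zeta_3+\frac{81}{2}\zeta_4$
 & $-\frac{1381}{81}+\frac{64}{9}\zeta_2-\frac{20}{3}\zeta_3$ & $\frac{50}{81}-\frac49\zeta_2$ & $8\zeta_3-\frac{55}{6}$
\end{tabular}
\caption{Two-loop coefficients in \Eq{eq:F}, by colour structure. The last two rows are the
combinations that appear in \Eq{eq:phi2}.}
\label{tab:coeff}
\end{table}

We write $F=4C_Aa\exp(a\phi_1+a^2\phi_2+a^3\phi_3+\dots)$ with $a=a(\nu^2)$. Expanding \Eq{eq:F},
we find
\begin{align}
\phi_1&=-2C_A\ell^2-\beta_0\ell+\big(\tfrac{67}{9}-2\zeta_2\big)C_A-\tfrac{10}{9}n_f,
\label{eq:phi1}\\
\phi_2&=2\beta_0C_A\ell^3+\tfrac12\big(\beta_0^2-\Gamma_1\big)\ell^2+d_2\,\ell+c_2,
\label{eq:phi2}
\end{align}
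where $d_2=\gamma_1^J-2\gamma_1^h-\beta_0(c_1^J+2c_1^h)$ and $c_2=c_2^J+c_2^h+c_2^s$.

\subsection{Comparison with the three-loop soft function}

We now extract $G$ from Ref.~\cite[Eqs.~(7), (8), (8S)]{LZ}, whose variable $x$ is our $u$. To do
so we apply $(1-u)\partial_u\,u\partial_u$ to each harmonic polylogarithm and let $u\to1$. This maps
$H_{2,\vec m}$ to $H_{\vec m}$, removes every $H_{n,\vec m}$ with $n\ge3$, and maps
$(1-1/u)H_{1,1}$ to $L-1$. We then use $H_{1,\dots,1}=L^n/n!$ at weight $n$, $H_n\to\zeta_n$, and
\begin{align}
&H_{2,1}\to\zeta_3,\qquad H_{2,1,1}\to\zeta_4,\qquad H_{2,2}\to\tfrac34\zeta_4,\qquad
H_{3,1}\to\tfrac14\zeta_4,\qquad H_{1,2}\to\zeta_2L-2\zeta_3,\nonumber\\
&H_{1,3}\to\zeta_3L-\tfrac54\zeta_4,\qquad H_{1,2,1}\to\zeta_3L-3\zeta_4,\qquad
H_{1,1,2}\to\tfrac12\zeta_2L^2-2\zeta_3L+3\zeta_4 .
\end{align}
The last four limits follow from shuffle products with $H_1=L$. The result is
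$G=C_A(4a+G_2a^2+G_3a^3+\dots)$, with
\begin{align}
G_2={}&C_A\big[-8L^2-\tfrac{44}{3}L+\tfrac{268}{9}-16\zeta_2\big]+n_f\big[\tfrac83L-\tfrac{40}{9}\big],\\
G_3={}&C_A^2\Big[8L^4+\tfrac{176}{3}L^3+\big(80\zeta_2-\tfrac{196}{3}\big)L^2
+\big(-\tfrac{7192}{27}+\tfrac{352}{3}\zeta_2-16\zeta_3\big)L\nonumber\\
&\qquad+\tfrac{31006}{81}-\tfrac{2144}{9}\zeta_2-\tfrac{440}{3}\zeta_3+370\zeta_4\Big]\nonumber\\
&+C_An_f\Big[-\tfrac{32}{3}L^3-\tfrac{16}{9}L^2+\big(\tfrac{2384}{27}-\tfrac{64}{3}\zeta_2\big)L
-\tfrac{8204}{81}+\tfrac{320}{9}\zeta_2-\tfrac{16}{3}\zeta_3\Big]\nonumber\\
&+n_f^2\Big[\tfrac{16}{9}L^2-\tfrac{160}{27}L+\tfrac{400}{81}\Big]
+C_Fn_f\Big[8L+32\zeta_3-\tfrac{110}{3}\Big].
\end{align}
The operator $\cT$ leaves constants unchanged and acts on the powers of $L$ as
\begin{align}
L\mapsto\ell,\qquad L^2\mapsto\ell^2-\zeta_2,\qquad L^3\mapsto\ell^3-3\zeta_2\ell+2\zeta_3,\qquad
L^4\mapsto\ell^4-6\zeta_2\ell^2+8\zeta_3\ell+\tfrac32\zeta_4 .
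\end{align}
Substituting, and using $\zeta_2^2=\frac52\zeta_4$, we obtain
\begin{align}
\tfrac14\cT G_2=\phi_1,\qquad \tfrac14\cT G_3-\tfrac12\phi_1^2=\phi_2 ,
\end{align}
with $\phi_1$ and $\phi_2$ exactly as in Eqs.~(\ref{eq:phi1}) and~(\ref{eq:phi2}). For example, the
coefficient of $C_A^2\zeta_4$ in the second relation is $\frac14(12-200+370)-5=\frac{81}{2}$ on the
left, and $\frac{45}{2}-24+42=\frac{81}{2}$ on the right. This confirms \Eq{eq:fact} through three
loops in every colour structure. The test includes the constant terms, which are not fixed by
renormalization group invariance.

At the next order, \Eq{eq:GF} becomes a prediction. Solving \Eq{eq:rge} once more gives
\begin{align}
\phi_3={}&-\tfrac73\beta_0^2C_A\,\ell^4+\big(2\beta_1C_A+\beta_0\Gamma_1-\tfrac13\beta_0^3\big)\ell^3\nonumber\\
&+\big[\tfrac12(\beta_0\beta_1-\Gamma_2)-\beta_0(\gamma_1^J-4\gamma_1^h)+\beta_0^2(c_1^J+4c_1^h)\big]\ell^2\nonumber\\
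&+\big[\gamma_2^J-2\gamma_2^h-\beta_1(c_1^J+2c_1^h)-2\beta_0(c_2^J+2c_2^h)\big]\ell+\text{const}.
\end{align}
All the terms from $L^6$ down to $L$ in the four-loop coefficient
$G_4=4\,\cT^{-1}(\phi_3+\phi_1\phi_2+\phi_1^3/6)$ are thereby determined.

\section{Conclusions}
\label{sec:conclusions}

We have shown that threshold resummation at fixed $p_T$ in the gluon channel is contained in the
fully differential soft function, up to the $N$-independent factor $R(\xi_p)$. It is encoded in the
singularity at $\chi=0$, whose factorization we derived and checked at three loops. This leads to
\Eq{eq:main}, which needs no profile function. It has the three limits of the NNLL formalism of
Refs.~\cite{MFR,R1,R2}, now at N$^3$LL, and it keeps this accuracy throughout the region between
small-$p_T$ and threshold kinematics.

The derivation relies on leading-power factorization in perturbative QCD and holds order by order
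in the coupling. Power-suppressed logarithms, such as those of the quark channels in the simultaneous
limit, are not resummed, and neither are the logarithms that arise for $p_T\gg M$. We have not
evaluated \Eq{eq:main} numerically. Doing so requires matching to fixed order and a prescription for
the inverse transforms in the presence of the Landau pole, as in Ref.~\cite{R1}.

\end{document}
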